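\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\FF}{\mathbb F}
\newcommand{\up}[1]{{}^*\!#1}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tor}{\textup{tor}}

\begin{document}
\title[The Tate-Voloch conjecture for Drinfeld modules]
{The Tate-Voloch conjecture for Drinfeld modules over $\mathbb C_v$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the Tate-Voloch conjecture for Drinfeld modules of generic characteristic: at a finite place $v$, the torsion points of a power of a Drinfeld module that do not lie on a given subvariety are $v$-adically bounded away from it. The Drinfeld module and the subvariety are arbitrary over $\mathbb C_v$, and no condition is imposed on the reduction type or on the order of the points. The statement was known for subvarieties of dimension zero. We also describe how a submodule of finite rank can approach a subvariety. The main step is a decomposition theorem for sequences in finite dimensional Frobenius stable spaces of Hahn series.
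\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tate and Voloch conjectured in \cite{TV96} that a torsion point of a semiabelian variety over $\mathbb C_p$ which is close enough to a given subvariety must lie on it. The same question for Drinfeld modules was taken up by Ghioca \cite{Gh07}. He settled the case where the subvariety is a point. For a general subvariety he obtained a weaker statement, in which the torsion point is required to be close to the subvariety at all the places above $v$ simultaneously.

In this paper we treat an arbitrary subvariety at a single place. Let $A$ be the ring of functions regular away from a closed point $\infty$ on a smooth projective curve over a finite field. Let $v\neq\infty$ be a place of the fraction field of $A$ and let $\mathbb C_v$ be the completed algebraic closure of the local field at $v$. In its simplest form our result reads as follows.

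\begin{maintheorem}\label{sample}
Let $\phi$ be a Drinfeld $A$-module over the $A$-field $\mathbb C_v$ and let $f\in\mathbb C_v[T_1,\ldots,T_g]$. There exists $\epsilon>0$ such that for all torsion points $P_1,\ldots,P_g$ of $\phi$ one has either $f(P_1,\ldots,P_g)=0$ or $|f(P_1,\ldots,P_g)|\geq\epsilon$.
\end{maintheorem}

\subsection{Background}
The original conjecture was proved for tori in \cite{TV96}. After partial results of Buium \cite{Bu96} and Voloch, it was proved by Scanlon \cite{Sc98, Sc99} for semiabelian varieties defined over a finite extension of $\mathbb Q_p$; cf.\ also \cite{Co13}. Scanlon's proof starts from difference equations that elements of the local Galois group impose on torsion points. There are analogues for ordinary CM points \cite{Ha14, Qi23} and for periodic points of Frobenius lifts \cite{Xi18}. In characteristic $p$, de Jong, Looper and Shokrieh \cite{JLS26} treat torsion of order prime to $p$ on abelian varieties over global function fields. We refer to \cite{Vo25} for a survey.

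For Drinfeld modules, the torsion points that lie on a subvariety are described by Scanlon's analogue of the Manin-Mumford conjecture \cite{Sc02}, which we will use. The two theorems of \cite{Gh07} concern the points that lie near it. The first one follows from the product formula and the boundedness of the height of torsion points. It allows a small proportion of the conjugates of a torsion point to come arbitrarily close to the subvariety. The second one says that the torsion submodule is discrete at every place not above $\infty$. Above $\infty$ the torsion is not discrete, so the restriction $v\neq\infty$ is necessary; cf.\ \cite[Sec.\ 2]{Gh07}.

\subsection{Framework of this paper}
The coefficients of $\phi$ may generate a dense subfield of $\mathbb C_v$, and then no local Galois group acts on the torsion. We use instead the Frobenius of the reduction of $\phi$. The universal cover of $\phi$ depends only on this reduction, which is defined over a finite field. It therefore carries a Frobenius operator $F$. In general $F$ does not descend to $\phi$. Nevertheless, if one lifts the torsion points to the cover and expands them as Hahn series, their polar parts and their positive parts lie in finite dimensional spaces over $\FF_p((F^{-1}))$ and $\FF_p((F))$, respectively.

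Our main technical result, Theorem \ref{dec}, applies to bounded sequences of such series. It shows that, after subtracting a convergent sequence, one obtains a sequence that lies exactly on a variety over $\FF_p^{\textup{alg}}$ and tends to the Gauss point of that variety. We then show that, up to translation, this variety gives rise to a Zariski dense set of torsion points. This reduces the problem to \cite{Sc02}.

The invariance of the universal cover under reduction goes back to Drinfeld's proof of the Serre-Tate theorem; cf.\ \cite{Ka81, SW13}. Covers of this kind were applied to questions of Tate-Voloch type by Xie \cite{Xi18} and Qiu \cite{Qi23}. The closest precedents of Theorem \ref{dec} are the studies of exact solutions to polynomial equations in Frobenius stable groups \cite{MS04, De07, Zi13}. The table below compares the available results for Drinfeld modules.

\medskip
\begin{center}
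\begin{tabular}{||c|c|c||}\hline\hline
reference & subvariety & proximity assumed at\\ \hline
\cite{Gh07}, first theorem & arbitrary & all places above $v$\\ \hline
\cite{Gh07}, second theorem & a point & one place\\ \hline
This paper & arbitrary & one place\\ \hline\hline
\end{tabular}
\end{center}
\medskip

\subsection{Terminology}
We fix a prime $p$ and set $k=\FF_p^{\textup{alg}}$. We write $\tau$ for the $p$-power map and $K\{\tau\}$ for the ring of additive polynomials over a field $K$. A {\bf Drinfeld module} is a ring homomorphism $\phi:A\to K\{\tau\}$, $a\mapsto\phi_a$, whose image is not contained in $K$. We denote by $i(a)$ the linear coefficient of $\phi_a$, and we say that $\phi$ has {\bf generic characteristic} if $i$ is injective. The ring $A$ acts diagonally on $\Ga^g$, and $\phi_{\tor}$ denotes the torsion submodule of $K^{\textup{alg}}$. A submodule $\Gamma$ has {\bf finite rank} if $\Gamma\otimes_A\operatorname{Frac}(A)$ is finite dimensional.

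Varieties and algebraic subgroups are reduced. The ideal of a subvariety $Y\subset\Ga^g$ is $I(Y)$, and its stabilizer under translations is $\Stab(Y)$. Over an algebraically closed field, the quotient of $\Ga^g$ by an algebraic subgroup is isomorphic to some $\Ga^{g'}$, because it is connected, commutative, unipotent and killed by $p$; cf.\ \cite[Ch.\ VII]{Se88}. We write $T=(T_1,\ldots,T_g)$ for the coordinates. The absolute value of a vector is the maximum of those of its entries. If $X$ is the zero set of $f_1,\ldots,f_s$ we put
$$d(P,X):=\max_j|f_j(P)|.$$
Our statements hold for every choice of the equations $f_j$.

\subsection{Main results}\label{results}
Let $K$ be an algebraically closed field of characteristic $p$, complete for a non-archimedean absolute value whose residue field is algebraic over $\FF_p$. Let $\phi:A\to K\{\tau\}$ be a Drinfeld module of generic characteristic with $|i(a)|\leq1$ for all $a\in A$. The basic example is $K=\mathbb C_v$.

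\begin{theorem}\label{TV}
For every closed subvariety $X\subset\Ga^g$ over $K$ there exists $\epsilon>0$ such that every $P\in\phi_{\tor}^g$ satisfies either $P\in X$ or $d(P,X)\geq\epsilon$.
\end{theorem}

Theorem \ref{sample} is the case of one equation. Applying it to $f(T)-f(T')$ one sees that the distinct values of $f$ on $\phi_{\tor}^g$ are uniformly separated. Over a global field we can replace ``some place'' by ``every place'' in the conclusion of the first theorem of \cite{Gh07}.

\begin{corollary}\label{global}
Let $\phi$ be a Drinfeld module of generic characteristic over a global function field $K_0$, let $X\subset\Ga^g$ be defined by equations over $K_0$, and let $v$ be a place of $K_0$ not above $\infty$. There exists $\epsilon>0$ such that $d(P,X)\geq\epsilon$ for every $P\in\phi_{\tor}^g\setminus X$ and every extension of $|\ |_v$ to $K_0^{\textup{alg}}$.
\end{corollary}

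Since $i$ is injective and the residue field is algebraic over $\FF_p$, there is an element $t\in A$ with $0<|i(t)|<1$. We fix one. By a {\bf coset} we mean a translate of a connected algebraic subgroup of $\Ga^g$ that is stable under $\phi_t$. Theorem \ref{TV} will be deduced from the following statement.

\begin{theorem}\label{rank}
Let $\Gamma\subset K$ be a submodule of finite rank and let $X\subset\Ga^g$ be a closed subvariety. Let $(P_n)$ be a bounded sequence in $\Gamma^g$ with $d(P_n,X)\to0$. Then there is a coset $X'\subset X$ such that $d(P_n,X')\to0$ along a subsequence.
\end{theorem}

Our proof does not compute $\epsilon$. It also does not cover Drinfeld modules of finite characteristic, or residue fields transcendental over $\FF_p$, both of which are allowed in the two theorems of \cite{Gh07}.

\subsection{Leitfaden}
Section 2 contains the decomposition theorem; Drinfeld modules play no role there. In Section 3 we construct the universal cover, for any reduction type, and show that the decomposition theorem applies to submodules of finite rank. In Section 4 we study towers of varieties in the cover and find torsion points on them. Section 5 completes the proofs.

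\section{Hahn series}

\subsection{Frobenius pairs}
Let $L$ be the field of {\bf Hahn series} $\sum_{\gamma\in\mathbb R}a_\gamma z^\gamma$ with $a_\gamma\in k$ and well ordered support. From now on $v$ denotes its valuation and $|x|=e^{-v(x)}$; for a vector, $v$ is the minimum over the entries. The field $L$ is complete and algebraically closed. Every real valued field of characteristic $p$ with residue field algebraic over $\FF_p$ embeds isometrically in $L$; cf.\ \cite{Po93}.

Separating the exponents according to their sign we write
$$L=L^-\oplus k\oplus L^+,\qquad x=x^-+x^\circ+x^+.$$
Each summand is a $k$-linear space, closed under products and stable under $\tau^{\pm1}$. The valuation ring is $\mathcal O=k\oplus L^+$. Define ultrametric norms by
$$\|w\|:=-v(w)\ \text{ on }(L^-)^g,\qquad \|u\|:=1/v(u)\ \text{ on }(L^+)^g,\qquad\|0\|:=0.$$
Both groups are complete. For $L^+$ this is because the norm defines the usual topology. For $L^-$, note that for each $\epsilon>0$ the terms of a Cauchy sequence eventually agree in all exponents $\leq-\epsilon$. The limiting support is well ordered because its intersection with each interval $(-\infty,-\epsilon]$ is.

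The map $\tau$ multiplies the norm by $p$ on $L^-$ and divides it by $p$ on $L^+$. Let $Q$ be a power of $p$ and let $F$ be the $Q$-power map. By completeness the skew fields
$$\mathcal D^-:=\FF_Q((\tau^{-1})),\qquad \mathcal D^+:=\FF_Q((\tau))$$
act on $L^-$ and $L^+$, respectively. They are finite dimensional over the local fields
$$E^-:=\FF_p((F^{-1})),\qquad E^+:=\FF_p((F)),$$
and $(L^\pm)^g$ is a normed vector space over $E^\pm$.

\begin{definition}
A {\bf Frobenius pair} $(W,V)$ in $L^g$ consists of a finite dimensional $E^-$-subspace $W\subset(L^-)^g$ and a finite dimensional $E^+$-subspace $V\subset(L^+)^g$, for some $Q$.
\end{definition}

\begin{remark}\label{pairs}
The spaces $W$ and $V$ are complete and their closed balls are compact. One may replace $Q$ by any of its powers. If $\varrho:\Ga^g\to\Ga^{g'}$ is a homomorphism over $k$, then $\varrho$ is continuous for our norms and commutes with $F$ for a suitable $Q$. So $\varrho$ is $E^\pm$-linear and $(\varrho W,\varrho V)$ is a Frobenius pair.
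\end{remark}

\subsection{Gaussian points}
Fix a non-principal ultrafilter on $\mathbb N$ and denote by $\up S$ the ultrapower of a set $S$. We use the words {\bf infinitesimal}, {\bf finite} and {\bf infinite} for elements of $\up{\mathbb R}$ in the usual sense; $v(0)$ counts as positive infinite. We write $\alpha\ll\beta$ if $n|\alpha|<\beta$ for all $n\in\mathbb N$. An element of $\up L^g$ is {\bf infinitely small} if its valuation is positive infinite.

Let $(W,V)$ be a Frobenius pair. An element $x$ of $\up W$ or $\up V$ is {\bf bounded} if $\|x\|$ is finite. By compactness it then has a standard part $\st(x)$ in $W$ or $V$, characterized by $\|x-\st(x)\|$ being infinitesimal. Thus $u\in\up V$ is bounded if and only if $v(u)$ is not infinitesimal, and in that case $u-\st(u)$ is infinitely small.

For $m\in\up{\mathbb N}$ the map $F^m$ is an automorphism of $\up L$ that multiplies $v$ by $Q^m$ and preserves $\up W$, $\up V$ and $\up k$. It preserves every finite subfield of $k$, so it restricts to an automorphism $\sigma$ of $k$ over $\FF_Q$. We write $Y^\sigma$ for the conjugate of a variety $Y$ over $k$.

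\begin{definition}
The {\bf locus} of $y\in\up L^g$ is the irreducible variety over $k$ defined by the ideal $\{h\in k[T]\ |\ h(y)=0\}$. We set $\Delta(y):=v(k(y)^\times)\subset\up{\mathbb R}$, and we call $y$ {\bf Gaussian} if all elements of $\Delta(y)$ are infinitesimal.
\end{definition}

If $y$ has locus $Z$, then $F^my$ has locus $Z^\sigma$ and $\Delta(F^my)=Q^m\Delta(y)$.

\begin{lemma}\label{gauss}
Let $y$ be Gaussian with locus $Z$. The following hold:

1) If $h_1,\ldots,h_s\in k[T]$ are linearly independent on $Z$ and $c_1,\ldots,c_s\in L$ are not all zero, then $v(\sum c_jh_j(y))-\min v(c_j)$ is infinitesimal.

2) For $w\in L^g$ all elements of $\Delta(y+w)$ are finite.

3) If $w\in(L^+)^g$ is not in $\Stab(Z)(L)$, then the locus of $y+w$ has dimension greater than $\dim Z$.
\end{lemma}

\begin{proof}
For Part 1 we may assume $\min v(c_j)=0$. Then $\sum c_j^\circ h_j(y)$ is a non-zero element of $k(y)$, so its valuation is infinitesimal. The valuation of $\sum c_j^+h_j(y)$ is positive and not infinitesimal, and Part 1 follows.

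Consequently, for $h\in k[T]$, either $h(T+w)\in I(Z)\otimes L$ or $h(y+w)$ has finite valuation. This gives Part 2. It also shows that the locus $Z'$ of $y+w$ satisfies $Z(L)+w\subset Z'(L)$. If $w\in(L^+)^g$, reducing the points of $Z(k)+w$ modulo $L^+$ we get $Z\subset Z'$. Equality would force $w\in\Stab(Z)(L)$, which proves Part 3.
\end{proof}

\begin{definition}
A {\bf splitting} of $x\in\up L^g$ is an expression $x=y+u$ where $y$ is Gaussian, $u\in\up V$, and $\delta\ll v(u)$ for all $\delta\in\Delta(y)$.
\end{definition}

\begin{lemma}\label{split}
If $x$ has a splitting, then it has one in which $u$ is bounded.
\end{lemma}

\begin{proof}
Choose a splitting for which the locus $Z$ of $y$ has the largest possible dimension. Enlarge $Q$ so that $H:=\Stab(Z)$ is defined over $\FF_Q$. Then $U:=V\cap H(L)$ is a closed subgroup of $V$ stable under $F^{\pm1}$, hence an $E^+$-subspace. Choose a complement $U'$ in $V$ and write $u=u_1+u_2$ with $u_1\in\up U$ and $u_2\in\up U'$. The projections are continuous, so $v(u_1),v(u_2)\geq c\,v(u)$ for some real $c>0$.

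The point $y+u_1$ lies on $Z$. If $h\in k[T]$ does not vanish on $Z$ then
$$v\big(h(y+u_1)-h(y)\big)\geq v(u_1)+\deg(h)\min\{0,v(y)\}>v(h(y)),$$
so $v(h(y+u_1))=v(h(y))$. Hence $(y+u_1)+u_2$ is a splitting with the same locus $Z$. We may therefore assume $u\in\up U'$.

Suppose that $u$ is not bounded. Choose $m\in\up{\mathbb N}$ with $1\leq v(F^mu)<Q$; then $m$ is infinite. Let $w:=\st(F^mu)$, a non-zero element of $U'$. The point $F^my$ is Gaussian because $\delta\ll v(u)$ for $\delta\in\Delta(y)$. Its locus $Z^\sigma$ has stabilizer $H^\sigma=H$, and $w\notin H(L)$. Put
$$y':=F^{-m}(F^my+w),\qquad u':=F^{-m}(F^mu-w).$$
By Lemma \ref{gauss}, Part 2, the elements of $Q^m\Delta(y')$ are finite, while $Q^m$ and $Q^mv(u')$ are infinite. So $x=y'+u'$ is a splitting. By Part 3 of that lemma the locus of $y'$ has dimension greater than $\dim Z$, a contradiction.
\end{proof}

\subsection{The decomposition theorem}

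\begin{definition}
A point $x\in\up L^g$ is {\bf moderate} if $\|x^-\|$ is infinitesimal. Its {\bf apparent locus} is then the variety over $k$ defined by
\begin{equation}\label{app}
\{h\in k[T]\ |\ v(h(x))\text{ is positive and not infinitesimal}\}.
\end{equation}
\end{definition}

\begin{remark}\label{apparent}
For $h\neq0$ we have $v(h(x))\geq-\deg(h)\|x^-\|$. So (\ref{app}) is an ideal, and its complement consists of the $h$ with $v(h(x))$ infinitesimal. In particular the ideal is prime. It does not change if a bounded element of $\up V$ is added to $x$. A moderate point is Gaussian if and only if it lies on its apparent locus.
\end{remark}

For a subvariety $Y\subset\Ga^g$ over $k$ let $\chi_Y(d):=\dim k[T]_{\leq d}/I(Y)_{\leq d}$, and order these functions pointwise. For fixed $g$ they admit no infinite strictly decreasing chain. Indeed $\chi_Y$ is the Hilbert function of a graded quotient of a polynomial ring in $g+1$ variables. By Macaulay's theorem \cite[Ch.\ 6]{HH11} it is also the Hilbert function of the quotient by a lexsegment ideal. A strictly decreasing chain of functions would give a strictly increasing chain of lexsegment ideals.

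\begin{theorem}\label{dec}
Let $(W,V)$ be a Frobenius pair in $L^g$. Every moderate $x\in\up(W\oplus k^g\oplus V)$ can be written as $x=y+b$ with $y$ Gaussian and $b\in\up V$ bounded.
\end{theorem}

\begin{proof}
Let $Y$ be the apparent locus of $x$. We argue by induction on $g$, the case $g=0$ being trivial, and for fixed $g$ by induction on $\chi_Y$.

\medskip
{\it Case 1: $x^-=0$.} Then $x=x^\circ+x^+$ is a splitting, because $\Delta(x^\circ)=0$. We conclude by Lemma \ref{split}.

\medskip
{\it Case 2: $\dim\Stab(Y)>0$.} Let $\varrho:\Ga^g\to\Ga^{g'}$ be the quotient by $\Stab(Y)$. Then $g'<g$, the set $Y_1:=\varrho(Y)$ is closed, and $Y=\varrho^{-1}(Y_1)$. The point $\varrho(x)$ is moderate with apparent locus $Y_1$. By induction and Remarks \ref{pairs} and \ref{apparent} there is a bounded $b_1\in\up(\varrho V)$ such that $\varrho(x)-b_1$ lies on $Y_1$. A linear section of $V\to\varrho V$ lifts $b_1$ to a bounded $b\in\up V$. Then $x-b$ lies on $Y$, so it is Gaussian.

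\medskip
{\it Case 3: $x^-\neq0$ and $\Stab(Y)$ is finite.} Choose $m\in\up{\mathbb N}$ with $1\leq\|F^mx^-\|<Q$; then $m$ is infinite. Set
$$\lambda:=\st(F^mx^-)\in W\setminus\{0\},\qquad x':=F^mx-\lambda.$$
The point $x'$ is moderate and belongs to $\up(W\oplus k^g\oplus V)$. Let $Y'$ be its apparent locus.

\medskip
{\it Claim. We have $\chi_{Y'}\leq\chi_Y$ and $\chi_{Y'}\neq\chi_Y$.}

\medskip
Put $I:=I(Y^\sigma)$ and $J:=\{f(T+\lambda)\ |\ f\in I\otimes L\}$. For $h\in I(Y)$ the element $h^\sigma(F^mx)=F^m(h(x))$ is infinitely small. Hence $f(x')$ is infinitely small for all $f\in J$. Since $x'$ is moderate it follows that
\begin{equation}\label{red}
\text{the reduction modulo $L^+$ of any $f\in J\cap\mathcal O[T]$ lies in $I(Y')$.}
\end{equation}
A finite dimensional subspace of $L[T]$ has a basis in $\mathcal O[T]$ that remains independent modulo $L^+$: in the coefficient matrix of any basis, turn a maximal square submatrix whose determinant has largest absolute value into the identity. As $\dim_LJ_{\leq d}=\dim_kI_{\leq d}$, we get $\chi_{Y'}\leq\chi_{Y^\sigma}=\chi_Y$.

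All points of the finite group $\Stab(Y^\sigma)$ are in $k^g$, so $\lambda$ does not stabilize $Y^\sigma$. Choose $h\in I$ of least degree $d$ such that $h(T+\lambda)\notin I\otimes L$. Translation by $\lambda$ maps $I_{<d}\otimes L$ into itself, hence onto itself. Thus $I_{<d}\otimes L\subset J$, and $I_{<d}\subset I(Y')$ by (\ref{red}).

Choose a complement $C$ of $I_{<d}$ in $k[T]_{<d}$. The polynomial $h(T+\lambda)-h(T)$ has degree less than $d$ and coefficients in $L^-$. So it equals $h_1+h_2$ with $h_1\in I_{<d}\otimes L^-$ and $h_2\in C\otimes L^-$. By the choice of $h$ we have $h_2\neq0$, and moreover $h+h_2\in J$. Let $c$ be a coordinate of $h_2$ of largest absolute value, with respect to a $k$-basis of $C$. Then $|c|>1$, so the reduction of $(h+h_2)/c$ is a non-zero element of $C$. It lies in $I(Y')$ by (\ref{red}). Therefore $I(Y')_{<d}$ strictly contains $I_{<d}$, and the Claim is proved.

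By induction $x'=y'+b'$ with $y'$ Gaussian and $b'\in\up V$ bounded. Setting $w:=\st(b')$ we have
$$F^mx=(y'+\lambda+w)+(b'-w).$$
The elements of $\Delta(y'+\lambda+w)$ are finite by Lemma \ref{gauss}, and $v(b'-w)$ is infinite. Applying $F^{-m}$ we obtain a splitting of $x$, and we conclude by Lemma \ref{split}.
\end{proof}

\section{The universal cover}

\subsection{Normalizations}
Let $K$, $\phi$ and $t$ be as in Section \ref{results}, and embed $K$ isometrically in $L$. The ring $A$ is finite over $\FF_p[t]$. Restricting $\phi$ to this subring does not change the torsion and preserves finiteness of rank. So we assume from now on that $A=\FF_p[t]$. After rescaling the coordinate by an element of $K^\times$ we have
$$\phi_t=\theta+c_1\tau+\cdots+c_r\tau^r,\qquad 0<|\theta|<1,\qquad\max_j|c_j|=1.$$

Let $\psi_t\in k\{\tau\}$ be the reduction of $\phi_t$, and let $\psi:A\to k\{\tau\}$ be the homomorphism it defines. Denote by $q_0>1$ the degree of the polynomial $\psi_t$; we allow $q_0<p^r$. We regard $\psi$ as acting on $L$. Then $|\psi_t(x)|=|x|^{q_0}$ for $|x|>1$. For $a\neq0$ the map $\psi_a:L\to L$ is onto, preserves the three summands of $L$, and has its kernel in $k$. It is therefore bijective on $L^-$ and on $L^+$.

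Fix $\rho<1$ such that the coefficients of $\phi_t-\psi_t$ have absolute value at most $\rho^2$. Fix also $R>1$ with $\rho R^{p^r}\leq1$. Then
\begin{equation}\label{est}
\begin{array}{ll}
|\phi_t(x)-\psi_t(x)|\leq\rho&\text{for }|x|\leq R,\\[2pt]
|\phi_t(u)|\leq\rho|u|\ \text{ and }\ |\psi_t(u)|\leq\rho|u|&\text{for }|u|\leq\rho.
\end{array}
\end{equation}

\subsection{The covering map}

\begin{definition}
The {\bf universal cover} is the group
$$\widetilde L:=\{x=(x_j)_{j\geq0}\ |\ x_j\in L,\ \psi_t(x_{j+1})=x_j\},$$
on which $A$ acts through $\psi$. The subgroup of sequences in $k$ is denoted by $\widetilde k$.
\end{definition}

The element $t$ acts bijectively, with $(t^{-1}x)_j=x_{j+1}$. A sequence in $L^\pm$ is determined by its term $x_0$, with which we identify it. Thus $\widetilde L=L^-\oplus\widetilde k\oplus L^+$, and we keep the notation $x^\pm$ for the outer components.

For $x\in\widetilde L$ we have $|x_j|\leq R$ as soon as $|x_0|\leq R^{q_0^j}$. For such $j$, (\ref{est}) gives
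$$|\phi_t^{j+1}(x_{j+1})-\phi_t^j(x_j)|=\big|\phi_t^j\big(\phi_t(x_{j+1})-\psi_t(x_{j+1})\big)\big|\leq\rho^{j+1}.$$
So we may define the {\bf covering map} $\widetilde L\to L$ by $x^\sharp:=\lim_j\phi_t^j(x_j)$, and
\begin{equation}\label{sharp}
|x^\sharp-\phi_t^j(x_j)|\leq\rho^{j+1}\quad\text{whenever }|x_j|\leq R.
\end{equation}
This map is additive and satisfies $(ax)^\sharp=\phi_a(x^\sharp)$ for $a\in A$. It acts on vectors entry by entry.

\begin{lemma}\label{cover}
The following hold:

1) The covering map is continuous on $L^+$.

2) For every $C$ there is $C'$ such that each $P\in L$ with $|P|\leq C$ is of the form $x^\sharp$ with $|x_0|\leq C'$.
\end{lemma}

\begin{proof}
For $x\in L^+$ we have $|x^\sharp|\leq\max\{\rho^{j+1},|x_j|\}$ for all $j$. For fixed $j$ the term $x_j$ tends to $0$ with $x_0$. This gives Part 1.

For Part 2 set $P_0:=P$ and let $P_{j+1}$ be a solution of $\phi_t(P_{j+1})=P_j$ of least absolute value. The coefficient of $\phi_t$ in degree $q_0$ is a unit, so the Newton polygon gives $|P_{j+1}|\leq|P_j|^{1/q_0}$. Hence $|P_j|\leq R$ for $j\geq j_0$, where $j_0$ depends only on $C$. By (\ref{est}) the limits $x_j:=\lim_n\psi_t^n(P_{n+j})$ exist, they define an element $x\in\widetilde L$, and $|x_j-P_j|\leq\rho$ for $j\geq j_0$. It follows that $|\phi_t^j(x_j)-P|\leq\rho^{j+1}$ for $j\geq j_0$, so $x^\sharp=P$. Finally $|x_0|\leq R^{q_0^{j_0}}$.
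\end{proof}

\subsection{Submodules of finite rank}

\begin{proposition}\label{finite}
Let $\Gamma\subset L$ be a $\phi$-submodule of finite rank. There is a Frobenius pair $(W,V)$ in $L$ such that $x^-\in W$ and $x^+\in V$ for all $x\in\widetilde L$ with $x^\sharp\in\Gamma$.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of the covering map. For $C\geq1$ let $N_C$ be the subgroup of $N$ defined by $|x_0|\leq C$. Then $N_1$ is an $A$-submodule, and by (\ref{sharp}) its elements satisfy $|x_0|\leq\rho$.

We first check that $N_C/N_1$ is finite. Choose $j$ with $C\leq R^{q_0^j}$ and consider the homomorphism from $N_C$ to the finite group $\ker\phi_t^j$ given by $x\mapsto(t^{-j}x)^\sharp$. If $x$ is in its kernel, then (\ref{sharp}) applied to $t^{-j}x$ gives $|x_j|\leq\rho$. Hence $x\in N_1$.

Next, the map $x\mapsto(t^{-1}x)^\sharp$ embeds $N/tN$ in $\ker\phi_t$. Choose a finite set of representatives for $N/tN$; it is contained in $N_C$ for some $C>1$. Given $x=x^{(0)}\in N$, write successively $x^{(j)}=n_j+tx^{(j+1)}$, where $n_j$ is a representative and $x^{(j+1)}\in N$. Then
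$$|x^{(j+1)}_0|\leq\max\{C,|x^{(j)}_0|\}^{1/q_0},$$
so $x^{(j)}\in N_C$ for large $j$. Thus $N_C$ generates the $A$-module $N$, and $N/N_1$ is finitely generated.

Since $N_1\cap tN=tN_1$, the group $N_1/tN_1$ is finite as well. Choose representatives for it and expand $x\in N_1$ in the same way. After $j$ steps the remainder lies in $t^jN_1$, so its term of index $0$ has absolute value at most $\rho^{j+1}$. Hence $x^-=0$, and $x^+$ is in the closure of the $A$-module generated by the $L^+$-components of these representatives.

Now let $\mathcal G\subset\widetilde L$ be a finite set containing the representatives of $N_1/tN_1$, generators of $N$ modulo $N_1$, and lifts of a maximal $A$-independent family in $\Gamma$. Choose $Q$ with $\psi_t\in\FF_Q\{\tau\}$ and set
$$W:=\sum_{s\in\mathcal G}\mathcal D^-s^-,\qquad V:=\sum_{s\in\mathcal G}\mathcal D^+s^+.$$
This is a Frobenius pair. Both spaces are closed and stable under $\psi_a^{\pm1}$ for $a\neq0$, so they contain the outer components of all elements of $N_1+A\mathcal G$. If $x^\sharp\in\Gamma$ then $ax\in N_1+A\mathcal G$ for some $a\neq0$, and the proposition follows.
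\end{proof}

\section{Towers}

\subsection{Torsion points on towers}

\begin{definition}
A {\bf tower} is a sequence $(Y_j)_{j\geq0}$ of irreducible closed subvarieties of $\Ga^g$ over $k$ with $\psi_t(Y_{j+1})=Y_j$. We write $\widetilde Y:=\varprojlim Y_j(k)\subset\widetilde k^g$. A subset $\Sigma\subset\widetilde Y$ is {\bf dense} if its image in $Y_0$ is Zariski dense.
\end{definition}

Since $\psi_t$ is finite, a dense subset has Zariski dense image in every $Y_j$. All elements of $k$ are torsion for $\psi$, but this need not be so for the elements of $\widetilde k$. The next result takes care of the difference.

\begin{proposition}\label{tower}
For every tower there exist a dense subset $\Sigma\subset\widetilde Y$ and an element $e\in\widetilde k^g$ such that $\Sigma-e$ consists of torsion elements of the $A$-module $\widetilde k^g$.
\end{proposition}

\begin{proof}
The irreducible components of $(\psi_t^j)^{-1}(Y_0)$ are the translates of $Y_j$ by the points of $(\ker\psi_t^j)^g$. Two of them that meet above a smooth point of $Y_0$ are equal, because $\psi_t^j$ is a power of $\tau$, which is a homeomorphism, followed by an \'etale map.

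Let $\Lambda:=\{m\in\widetilde k^g\ |\ m_0=0\}$. This is the $t$-adic Tate module of $k^g$. It is free of finite rank over $\FF_p[[t]]$, and $\Lambda/t\Lambda\simeq(\ker\psi_t)^g$. We view $\Lambda[1/t]$ inside $\widetilde k^g$. Choose $Q$ such that $\psi_t$, $Y_0$ and all points of $\ker\psi_t$ are defined over $\FF_Q$, and set $S:=F-1$. Then $S$ is $\FF_p((t))$-linear on $\Lambda[1/t]$, and $S\Lambda\subset t\Lambda$.

For $l\geq1$ the fixed points of $F^l$ in $\widetilde k^g$ form an inverse limit of copies of $\FF_{Q^l}^g$. So they form a finite $A$-module and are torsion. In particular $S$ is injective, hence bijective, on $\Lambda[1/t]$. Thus $\Lambda/S\Lambda$ is finite, and $\Lambda$ is a finitely generated $\FF_p[[S]]$-module.

For each $j$ the set of $m_j\in(\ker\psi_t^j)^g$ with $F(Y_j)=Y_j+m_j$ is finite and non-empty. These sets form an inverse system; let $m\in\Lambda$ be an element of its limit. The proposition is insensitive to translation of the tower. Translating by $-S^{-1}m$ we may therefore assume that $F(Y_j)=Y_j$ for all $j$. Then
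$$M:=\{m\in\Lambda\ |\ Y_j+m_j=Y_j\text{ for all }j\}$$
is a closed $F$-stable subgroup of $\Lambda$, hence a finitely generated $\FF_p[[S]]$-module. So $M$ has finite index in $S^{-1}M$. Let $\mathcal E$ be a set of representatives for $S^{-1}M/M$.

Let $l$ be prime to $p$, let $a_0\in Y_0(\FF_{Q^l})$ be a smooth point, and let $a\in\widetilde Y$ lie above $a_0$. Then $m:=F^la-a$ belongs to $\Lambda$. The point $F^la_j$ lies on both $Y_j$ and $Y_j+m_j$, so $m\in M$ by the first paragraph. Now $F^l-1=(1+S)^l-1$ is the product of $S$ with a unit of $\FF_p[[S]]$. Hence
$$m=(F^l-1)(m'+e)\quad\text{for some }m'\in M,\ e\in\mathcal E.$$
The point $a-m'$ belongs to $\widetilde Y$ and lies above $a_0$. Moreover $(a-m')-e$ is fixed by $F^l$, hence is torsion.

By the Lang-Weil estimate \cite{LW54} the points $a_0$, for varying $l$, are Zariski dense in $Y_0$. Since $\mathcal E$ is finite, a single $e$ serves for a Zariski dense set of them.
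\end{proof}

\subsection{The tower of a Gaussian point}

\begin{lemma}\label{transfer}
Let $y\in\up{\widetilde L}^g$ be such that $y_0$ is Gaussian. Then the loci $Y_j$ of the points $y_j$ form a tower. For every dense subset $\Sigma\subset\widetilde Y$ and every $f\in L[T]$ we have
$$\st|f(y^\sharp)|=\sup_{a\in\Sigma}|f(a^\sharp)|.$$
\end{lemma}

\begin{proof}
The loci form a tower because $\psi_t$ is finite. The extension $k(y_j)/k(y_0)$ is finite, so $\Delta(y_0)$ has finite index in $\Delta(y_j)$, and $y_j$ is Gaussian.

Write $f\circ\phi_t^j\equiv\sum_n b_nh_n$ modulo $I(Y_j)\otimes L$, where $b_n\in L$ and the $h_n\in k[T]$ are linearly independent on $Y_j$. Let $\nu_j:=\max|b_n|$, with $\nu_j=0$ for the empty sum. Lemma \ref{gauss}, Part 1, and the density of $\Sigma$ give, respectively,
$$\st|f(\phi_t^j(y_j))|=\nu_j,\qquad\max_{a\in\Sigma}|f(\phi_t^j(a_j))|=\nu_j.$$
Since $|y_0|\leq R$ and $|a_0|\leq R$, the estimate (\ref{sharp}) applies to $y$ and to all $a\in\Sigma$ for every $j$. All the points involved lie in the ball of radius $R$, on which $f$ is Lipschitz. So both sides of the asserted equality differ from $\nu_j$ by $O(\rho^j)$, and we let $j\to\infty$.
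\end{proof}

\section{Proofs of the main results}

\subsection{Approximation by cosets}
We recall Scanlon's theorem \cite[Thm.\ 1]{Sc02}.

\begin{theorem}\label{scanlon}
Let $\phi$ be a Drinfeld $\FF_p[t]$-module of generic characteristic over an algebraically closed field. An irreducible closed subvariety of $\Ga^g$ in which the points of $\phi_{\tor}^g$ are Zariski dense is a translate of a connected algebraic subgroup stable under $\phi$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $P\in\up L^g$ be the class of the sequence $(P_n)$. By Lemma \ref{cover} we have $P=x^\sharp$ for some $x\in\up{\widetilde L}^g$ with $|x_0|$ finite. By Proposition \ref{finite} there is a Frobenius pair $(W,V)$ in $L^g$ with $x^-\in\up W$ and $x^+\in\up V$.

The element $x^-$ is bounded; let $\lambda\in W$ be its standard part. Then $x_0-\lambda$ is moderate. By Theorem \ref{dec} there is a bounded $b\in\up V$ such that the element
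$$y:=x-\lambda-b\in\up{\widetilde L}^g$$
has $y_0$ Gaussian. Set $c:=(\lambda+\st(b))^\sharp\in L^g$. By Lemma \ref{cover}, Part 1, the difference $P-(c+y^\sharp)$ is infinitely small.

Apply Proposition \ref{tower} to the tower of $y$ to get $\Sigma$ and $e$. Let $X'$ be the Zariski closure over $L$ of the set $c+\Sigma^\sharp$. Lemma \ref{transfer}, applied to the polynomials $f(c+T)$, gives
\begin{equation}\label{ideal}
I(X')=\{f\in L[T]\ |\ f(P)\text{ is infinitely small}\}.
\end{equation}
The right hand side is a prime ideal because $|P|$ is finite, and it contains the equations of $X$. So $X'$ is irreducible and contained in $X$. Moreover $X'-c-e^\sharp$ is the Zariski closure of $(\Sigma-e)^\sharp$, which is a subset of $\phi_{\tor}^g$. By Theorem \ref{scanlon}, $X'$ is a translate of a connected algebraic subgroup $B$ stable under $\phi_t$.

It remains to check that $X'$ is defined over $K$. The group $B$ is, because $\phi_{\tor}\subset K$. Let $\varrho:\Ga^g\to\Ga^{g'}$ be the quotient by $B$ over $K$. Then $X'=\varrho^{-1}(\xi)$ for some $\xi\in L^{g'}$. By (\ref{ideal}) the points $\varrho(P_n)$ tend to $\xi$ along the ultrafilter, so $\xi\in K^{g'}$ by completeness. Finally (\ref{ideal}) shows that $d(P_n,X')$ tends to $0$ along the ultrafilter, hence along a subsequence.
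\end{proof}

\subsection{Torsion points}
The next lemma extends to quotients the discreteness of torsion proved in \cite[Sec.\ 4]{Gh07}, by the same argument.

\begin{lemma}\label{discrete}
Let $B\subset\Ga^g$ be an algebraic subgroup stable under $\phi_t$ and let $\varrho:\Ga^g\to\Ga^{g'}$ be the quotient by $B$. Then $\varrho(\phi_{\tor}^g)$ is a discrete subgroup of $K^{g'}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the endomorphism of $\Ga^{g'}$ with $\Phi\circ\varrho=\varrho\circ\phi_t$. Since $\varrho$ is separable, the differential of $\Phi$ is multiplication by $\theta$. Hence $|\Phi(\xi)|=|\theta||\xi|$ for all $\xi$ in a small ball around $0$. As $0<|\theta|<1$, the non-zero points of this ball have infinite orbits under $\Phi$. The points of $\varrho(\phi_{\tor}^g)$ have finite orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Suppose there are $P_n\in\phi_{\tor}^g\setminus X$ with $d(P_n,X)\to0$. The module $\phi_{\tor}$ has rank $0$. It is bounded, because $|\phi_t(\xi)|\geq2|\xi|$ when $|\xi|$ is large. By Theorem \ref{rank} we may assume $d(P_n,X')\to0$ for a coset $X'\subset X$. Write $X'=\varrho^{-1}(\xi)$ with $\varrho$ as in Lemma \ref{discrete}. Then $\varrho(P_n)\to\xi$. A convergent sequence in a discrete subgroup is eventually constant, so $\varrho(P_n)=\xi$ for large $n$. Hence $P_n\in X'\subset X$, a contradiction.
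\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Let $K$ be the completed algebraic closure of the completion of $K_0$ at the given place. Every extension of the absolute value to $K_0^{\textup{alg}}$ is induced by a $K_0$-embedding of $K_0^{\textup{alg}}$ in $K$. Such an embedding sends torsion points outside $X$ to torsion points outside $X$ and fixes the equations of $X$. So the constant $\epsilon$ of Theorem \ref{TV} serves for all extensions.
\end{proof}

\end{document}
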